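# Minimax sample size for mixed effects models for repeated measures when dropout is missing at random

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sample size formulae for the mixed effects model for repeated measures (MMRM) are derived for dropout that is unrelated to the data, although the analysis is chosen because it remains valid when data are missing at random (MAR). We determine, to first order, the smallest sample size at which some test reaches a targeted power under every MAR mechanism with given retention rates. If a fraction $\pi$ of each arm is retained, the usual inflation factor $1/\pi$ must be replaced by $1/(2\pi-1)$ when the covariates are unrestricted, and by an explicit smaller factor when they are normal. No test can do with fewer subjects. A test based on the closed-form restricted maximum likelihood (REML) estimator attains the bound when the numbers of visits and covariates are small relative to the sample size. With many visits there is a sharp threshold: REML is uniformly root-$n$ consistent while completers outnumber visits by a fixed factor, and when visits outnumber completers by a fixed factor no test can guarantee any power beyond its level against small effects. For normal covariates we also find the largest limiting type I error of the Kenward–Roger test.

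## 1. Introduction

Many trials record a continuous outcome at $p$ scheduled visits and analyze it by MMRM. For subject $i$, with baseline covariates $x_i\in\mathbb R^{q^*}$ and treatment $g_i$ (1 for active, 0 for placebo), the model is
$$y_i=(y_{i1},\dots,y_{ip})'=\mu+Ax_i+\tau g_i+\Gamma\epsilon_i,\qquad \epsilon_i\sim N_p(0,I). \tag{1}$$
Here $\Gamma$ is lower triangular with positive diagonal, so that $\Sigma=\Gamma\Gamma'$ is unstructured. The target is the effect $\tau_p$ at the last visit. Let $c=(c_1,\dots,c_p)'$ hold the last row of $\Gamma$. Then $c_j^2$ is the part of the variance of $y_{ip}$ revealed at visit $j$, and $\sum_jc_j^2=\Sigma_{pp}$.

Sample size methods for this model were given by Lu et al. [1, 2]. Tang [3] refined them using a closed form of the REML estimator and of the Kenward–Roger (KR) variance [4], in a way that needs no model for the covariates. Let $\gamma_k$ be the allocation fraction of arm $k$ and $\pi_{kj}$ its retention rate at visit $j$. For effect $\delta$, one-sided level $\alpha/2$ and power $P$, the leading term of the required size is
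$$n=\frac{K}{\delta^2}\sum_{j=1}^pc_j^2\varpi_j,\qquad \varpi_j=\frac1{\gamma_0\pi_{0j}}+\frac1{\gamma_1\pi_{1j}},\qquad K=(z_{1-\alpha/2}+z_P)^2. \tag{2}$$

Formula (2) treats the retained subjects as a random sample, that is, it assumes data missing completely at random (MCAR). Under MAR [5], the precision depends on who leaves and not only on how many. Kenward and Molenberghs [6] and Maruo et al. [7] showed that the usual standard errors can then be wrong. In a recent simulation of Tang [8], with about half of the subjects retained throughout, outcome-dependent dropout raised the variance of $\hat\tau_p$ from 0.872 to 1.113 and the type I error of the KR test to 7.4%. That paper corrects the analysis. At the design stage one can work with a fully specified dropout model [9], but a planner usually knows only the retention rates. To our knowledge, the sample size needed on that information alone has not been determined.

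In Section 2, we bound the variance of the REML estimator under arbitrary MAR dropout. In Section 3, we show that the minimax sample size over all tests is (2) with $\varpi_j$ replaced by
$$w_j=\frac1{\gamma_0\gamma_1(\pi_{0j}+\pi_{1j}-1)}.$$
With equal retention in the two arms, each dropout therefore has to be counted twice. We also solve the problem for normal covariates, and we show how the answer changes when the number of visits is comparable to the sample size. Proofs are in the appendix.

Several ingredients are borrowed. Lemma 1 combines Anderson's factorization [10] with the reading of least squares as a set of balancing weights [11]. The quantity $\pi_{0j}+\pi_{1j}-1$ is the Fréchet bound for the always-observed principal stratum [12]. The added noise in Section 3.1 is a form of the variance spending used in adaptive trials [13]. The impossibility result of Section 3.3 is in the spirit of Robins and Ritov [14] and of Verzelen and Gassiat [15].

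## 2. REML estimator under MAR dropout

### 2.1 Closed-form estimation error

The vectors $(x_i,g_i,\epsilon_i)$ are i.i.d., their three components are independent, and $\Pr(g_i=k)=\gamma_k\in(0,1)$. We write $q=q^*+2$ and drop the index $i$ for a generic subject. Let $O_1\supseteq\dots\supseteq O_p$ be the sets of subjects observed at the successive visits. The set $O_j$ has $n_j$ members, of whom $n_{kj}$ are in arm $k$.

We call dropout *MAR* if $O_j$ is a function of the covariates, the treatments, the outcomes observed before visit $j$, and random numbers $U$ that are independent of the data. The function is arbitrary, and retention probabilities may vanish for some histories. The mechanism is *individual* if one rule is applied to each subject's own data and own i.i.d. random number. This is the usual MAR assumption for independent subjects. Let $\mathcal F_j$ be generated by $U$ and all $x_i$, $g_i$ and $\epsilon_{it}$ with $t\le j$. Then $O_j$ is $\mathcal F_{j-1}$-measurable.

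Regress $y_{ij}$ on $(1,x_i,g_i,y_{i1},\dots,y_{i,j-1})$ within $O_j$. Let $\hat\theta_j$ and $\hat\beta_{jt}$ be the coefficients of $g_i$ and $y_{it}$, and let $\hat\sigma_j^2$ be the residual mean square. By Lemma 1 of [3], the REML estimator is
$$\hat\tau_j=\hat\theta_j+\sum_{t<j}\hat\beta_{jt}\hat\tau_t .$$
Put $\hat\Gamma=\{I-(\hat\beta_{jt})\}^{-1}\mathrm{diag}(\hat\sigma_j)$, and let $\hat c$ hold its last row.

Let $G_j$ be the cross-product matrix of the residuals of $(g_i,y_{i1},\dots,y_{i,j-1})$ on $(1,x_i)$ within $O_j$. The covariates may be collinear. Visit $j$ is *regular* if $G_j$ is nonsingular and $n_j\ge q+j$; all earlier visits are then regular too. Define
$$B_j=(1,\hat\tau_1,\dots,\hat\tau_{j-1})\,G_j^{-1}\,(1,\hat\tau_1,\dots,\hat\tau_{j-1})'$$
at regular visits, and $B_j=\infty$ otherwise. The delta variance of [3] is $\hat V_d=\sum_j\hat c_j^2B_j$.

**Lemma 1.** *Under any MAR mechanism there are $\mathcal F_j$-measurable variables $\xi_j\sim N(0,1)$, independent of $\mathcal F_{j-1}$, such that the following hold when visit $p$ is regular.*

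*(a) $\hat\tau_p-\tau_p=\sum_{j}c_j\sqrt{B_j}\,\xi_j$.*

*(b) $B_1\le\dots\le B_p$, and $B_j\ge n_{0j}^{-1}+n_{1j}^{-1}$.*

By (b), formula (2) describes the most favorable MAR mechanism.

### 2.2 Variance of the treatment effect

We first define the inflation factor for normal covariates. Let $Z\sim N(0,1)$, with density $\phi$ and distribution function $\Phi$.

**Lemma 2.** *For $0<\pi<1$ there is exactly one interval $J_\pi=[l,u]$ with midpoint $a_\pi>0$ such that*
$$\int_l^u\phi(z)\,dz=\frac{u-l}2\{\phi(l)+\phi(u)\}=\pi. \tag{3}$$
*The intervals increase with $\pi$, and $a_\pi>1$. Define $\psi$ by*
$$\frac1{\psi(\pi)}=\pi-\frac{\phi(l)-\phi(u)}{a_\pi}.$$
*Then $1/\psi(\pi)$ is the minimum of $E\{r(1-sZ)^2\}$ over real $s$ and random variables $0\le r\le1$ with $Er=\pi$. It is attained at $s=1/a_\pi$ and $r=1\{Z\in J_\pi\}$. With $\psi(1)=1$, the function $\psi$ is continuous on $(0,1]$.*

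At $\pi=1$ we set $J_\pi=\mathbb R$ and $a_\pi=\infty$. The planned rates $\pi_{kj}$ are nonincreasing in $j$. We fix $\kappa>0$ and consider two cases.

- **General case.** The covariate distribution is arbitrary, $\pi_{0p}+\pi_{1p}-1\ge\kappa$, and $w_j=\{\gamma_0\gamma_1(\pi_{0j}+\pi_{1j}-1)\}^{-1}$.
- **Normal case.** The covariates are multivariate normal, $\gamma_0=\gamma_1=1/2$, $\pi_{0j}=\pi_{1j}=\pi_j\ge\kappa$, and $w_j=4\psi(\pi_j)$.

Write $w_j(s)$ for the value of $w_j$ when all retention rates are lowered by $s$.

**Theorem 1.** *There are positive constants $C$ and $\eta_0$, depending only on $\gamma_0$ and $\kappa$, with the following property. Let $\nu\ge1$ and $\eta=\{(p+q+\nu)/n\}^{1/2}\le\eta_0$. In either case, and under any MAR mechanism, there is an event of probability at least $1-2e^{-\nu}$ on which the inequalities*
$$n_{kj}\ge n\gamma_k(\pi_{kj}-\eta)\quad\text{for all }k,j \tag{4}$$
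*imply that every visit is regular and that*
$$nB_j\le(1+C\eta)\,w_j(C\eta)\quad\text{for all }j.$$

Remarks:

1) The general case needs no moment condition on the covariates and no restriction on $\Sigma$. Dropout may be dependent across subjects.

2) The model has order $p^2+pq$ parameters, but the bound is $w_j\{1+o(1)\}$ as soon as $p+q=o(n)$.

### 2.3 When the usual formula is safe

Suppose that the probability of being retained through visit $j$ is at least $\pi_{kj}$ for *every* history. This is much stronger than knowing the average rate. We can then realize the mechanism by retaining subject $i$ while a uniform variable $U_i$ lies below that probability. The set $O_j$ contains the MCAR sample $S_j=\{i:U_i\le\pi_{g_ij}\}$, and an exact small-sample bound is available.

**Lemma 3.** *Suppose that each $O_j$ contains an $\mathcal F_0$-measurable set $S_j$ of $N_j>q+j$ subjects on which the design $(1,x_i,g_i)$ has full rank. Let $V_j$ be the treatment entry of the inverse cross-product matrix of this design on $S_j$. Then, given $\mathcal F_0$, the estimator $\hat\tau_p$ is unbiased and*
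$$\mathrm{var}(\hat\tau_p)\le\sum_{j=1}^pc_j^2\,V_j\,\frac{N_j-q-1}{N_j-q-j}.$$

For fixed $p$ and $q$, the leading term of this bound is the variance underlying (2).

## 3. Power and sample size formulae under MAR

### 3.1 Minimax sample size

In either case of Section 2.2, let $\mathcal M$ be the class of all models (1) whose dropout mechanism is individual and satisfies $\Pr(i\in O_j\mid g_i=k)\ge\pi_{kj}$. Let $\mathcal S$ be the set of covariance matrices entertained by the planner. It may be a single matrix.

Fix $0<\alpha/2<P<1$. The *minimax sample size* $n^*$ is the smallest $n$ for which some test, possibly randomized, has both of the following properties throughout the models in $\mathcal M$ with $\Sigma\in\mathcal S$:

- it rejects with probability at most $\alpha/2$ when $\tau_p\le0$;
- it rejects with probability at least $P$ when $\tau_p\ge\delta$.

The proposed formula is
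$$n_a=\frac{KV}{\delta^2},\qquad V=\sup_{\Sigma\in\mathcal S}\sum_{j=1}^pc_j^2w_j<\infty. \tag{5}$$

To attain it uniformly, we raise the variance of the REML estimator to its planned value. With an independent $\zeta\sim N(0,1)$, let
$$\tilde\tau_p=\hat\tau_p+\zeta\Big\{\sum_j\hat c_j^2\,(w_j/n-B_j)_+\Big\}^{1/2},\qquad \tilde s^2=\sum_j\hat c_j^2w_j/n .$$
The test rejects for large $\tilde\tau_p/\tilde s$. No test in this paper rejects when visit $p$ is not regular.

Let $r^*=1$ in the normal case. In the general case, let $r^*\le p$ be the number of distinct pairs $(\pi_{0j},\pi_{1j})$ other than $(1,1)$.

**Theorem 2.** *Let $\gamma_0,\kappa,\alpha,P$ be fixed, and let all other quantities vary so that $n_a\to\infty$.*

*(a) If $q^*\ge r^*$, then $n^*\ge\{1-o(1)\}\,n_a$.*

*(b) If $p+q=o(n)$, then uniformly over $\mathcal M$, for all $\Sigma$,*
$$\frac{\tilde\tau_p-\tau_p}{\tilde s}\xrightarrow{d}N(0,1),\qquad \frac{n\tilde s^2}{\sum_jc_j^2w_j}\xrightarrow{p}1 .$$
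*Consequently $n^*\le\{1+o(1)\}\,n_a$ if $p+q=o(n_a)$. If also $q^*\ge r^*$, then $n^*/n_a\to1$.*

*(c) If instead $\pi_{0p}+\pi_{1p}\le1$, $q^*\ge1$ and the covariate distribution is unrestricted, then no sample size suffices.*

Remarks:

1) The lower bound holds even if $\Sigma$, the covariate distribution and the mechanism are disclosed to the analyst. The test in (b) uses none of them.

2) Part (b) uses the individual form of the mechanism only to obtain (4). It therefore covers any MAR mechanism for which (4) holds with probability tending to one.

3) If only the final retention rates and a bound $\Sigma_{pp}\le\sigma^2$ are known, one covariate is enough for (a). With equal allocation and dropout fraction $d$ in each arm, the general case gives
$$n^*\sim\frac{4K\sigma^2}{\delta^2(1-2d)},$$
in place of the customary $4K\sigma^2/\{\delta^2(1-d)\}$.

### 3.2 Wald and Kenward–Roger tests

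The noise $\zeta$ serves only to obtain uniformity over all designs. Under ordinary regularity conditions, the Wald test with the delta variance does at least as well. Define
$$v_j^{-1}=\min_hE\big[1_{O_j}\{g-h(x,\epsilon_1,\dots,\epsilon_{j-1})\}^2\big],$$
where $h$ ranges over affine functions and $1_{O_j}$ indicates that the subject is retained.

**Theorem 3.** *Consider a sequence of models in $\mathcal M$ with $p=o(n)$ and a fixed covariate distribution that has finite second moments. Suppose that the smallest eigenvalue of $E\{1_{O_p}(1,x',g)'(1,x',g)\}$ is bounded away from zero. Then $v_j\le w_j$, and*
$$\frac{\hat\tau_p-\tau_p}{\sqrt{\hat V_d}}\xrightarrow{d}N(0,1),\qquad\frac{n\hat V_d}{\sum_jc_j^2v_j}\xrightarrow{p}1 .$$

Hence the Wald test has limiting power at least $P$ at the size (5). For fixed $p$, the validity of this variance is known [6, 8]. The KR variance does not share it, and we can say exactly how large the resulting error can be.

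**Corollary 1.** *In the normal case, fix $p$, $\Sigma$ and a nonsingular covariate distribution, and let $\pi_1=1$. Over all individual mechanisms with retention rates exactly $\pi_j$ in both arms, the largest limiting type I error of the two-sided KR test of nominal level $\alpha$ is*
$$2\Phi\left(-z_{1-\alpha/2}\left\{\frac{\sum_jc_j^2/\pi_j}{\sum_jc_j^2\,\psi(\pi_j)}\right\}^{1/2}\right).$$
*It is attained when subject $i$ is retained at visit $j$ if and only if $(2g_i-1)\epsilon_{i1}\in J_{\pi_j}$.*

At moderate dropout rates, $J_\pi$ is almost a half-line. The least favorable mechanism thus removes the poor early responders from one arm and the good early responders from the other. It is an extreme form of the mechanism simulated in [8].

### 3.3 Trials with many visits

Under MCAR one can ignore the intermediate visits, so their number does not limit the attainable precision. Under MAR it does.

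Let $q^*\ge1$ be fixed, and let $\mathcal S=\{\Sigma:\Sigma_{pp}\le\sigma^2\}$. Suppose that only the final retention rates are specified. That is, $\pi_{kj}$ equals a fixed value $\pi_{(k)}$ for all $j$, and at least one of the two values is below 1. Put $\bar\pi=\gamma_0\pi_{(0)}+\gamma_1\pi_{(1)}$ and $n_b=p/\bar\pi$.

**Theorem 4.** *The following hold in both cases, for every fixed $0<\omega<1$.*

*(a) If $p\le(1-\omega)n\bar\pi$, then $\sqrt n(\hat\tau_p-\tau_p)/\sigma$ is bounded in probability as $n\to\infty$, uniformly over $\mathcal M$ and $\mathcal S$.*

*(b) There is a $\delta_0>0$ such that, if $\delta\le\delta_0\sigma$ and $p\ge(1+\omega)n\bar\pi$, the power that any test of level $\alpha/2$ can guarantee is at most $\alpha/2+o(1)$ as $n\to\infty$.*

*(c) As $\delta/\sigma\to0$, with $p$ varying arbitrarily,*
$$\{1-o(1)\}\max(n_a,n_b)\le n^*\le C(n_a+n_b),$$
*where $C$ does not depend on $p$, $\delta$ or $\sigma$. If $n_a/n_b$ tends to $0$ or to $\infty$, then $n^*/\max(n_a,n_b)\to1$.*

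REML needs more completers than visits in order to exist. Part (b) shows that no other method escapes this requirement. Its proof uses nearly singular covariance matrices, which the unstructured model allows. In a related single-visit problem, Celentano and Wainwright [16] obtain consistent estimates with more covariates than subjects. They assume a known or consistently estimable covariance matrix and a generalized linear model for missingness.

### 3.4 Numerical examples

All numbers in this section are evaluations of the limiting formulae, not simulation results. Table I shows the inflation factors. It also shows the consequences of using (2) when the final outcome is uncorrelated with the earlier ones.

**Table I.** Equal allocation, final retention rate $\pi$, $\alpha=0.05$ and $c_1=\dots=c_{p-1}=0$. Power is the largest that can be guaranteed at the size that (2) gives for 90% power.

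| $\pi$ | $1/\pi$ | $\psi(\pi)$ | $1/(2\pi-1)$ | Power (%), normal case | Power (%), general case | Largest KR type I error (%), normal case |
|---|---|---|---|---|---|---|
| 0.9 | 1.11 | 1.17 | 1.25 | 88 | 86 | 5.6 |
| 0.8 | 1.25 | 1.51 | 1.67 | 84 | 80 | 7.5 |
| 0.7 | 1.43 | 2.14 | 2.50 | 75 | 69 | 11.0 |
| 0.6 | 1.67 | 3.32 | 5.00 | 63 | 46 | 16.5 |
| 0.5 | 2.00 | 5.67 | $\infty$ | 49 | 2.5 | 24.4 |

For the antidepressant design in Section 3.2.1 of [3], the unstructured covariance matrix gives $(c_1^2,\dots,c_4^2)=(13.60,7.66,9.65,14.37)$. We take $\delta=4$, 90% power, and the pooled retention rates $(1,0.925,0.865,0.75)$. Formula (2) gives 137.1 subjects, to which the small-sample corrections of [3] add about four. Formula (5) gives 157.5 in the normal case and 169.6 in the general case. In the normal case, the type I error of the KR test can reach 6.7%.

## 4. Discussion

Retention rates do not determine the power of an MMRM analysis under MAR, but they confine the required size to a sharp range. Formula (2) is the lower end and formula (5) is the upper end. The two need the same inputs, so a protocol can report both. When the arms are expected to lose different kinds of patients, we recommend sizing the trial by (5) and testing with the delta variance.

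The results have limits. Formula (5) is a first-order result and contains no small-sample correction of the kind given in [3]. When $n_a$ and $n_b$ are comparable, we determine $n^*$ only up to a constant factor. The exact solution for normal covariates is for equal allocation and equal planned retention. Throughout, model (1) is assumed to be correct, including the common covariate slopes in the two arms.

We have considered monotone patterns. Suppose that attendance at each visit depends only on data observed earlier. Discarding all records after the first missed visit then leaves a monotone MAR pattern. The upper bounds apply, with $\pi_{kj}$ read as the probability of attending all of the first $j$ visits. The minimax size under general non-monotone MAR mechanisms remains open.

## Appendix: technical details

Below, $C$ denotes constants that depend only on the quantities held fixed. We write $g$, $Y_t$ and $E_t$ for the $n$-vectors $(g_i)$, $(y_{it})$ and $(\epsilon_{it})$ when they appear in inner products. Vectors supported on $O_j$ are extended by zeros.

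### Proof of Lemma 1

At a regular visit $j$, the Gauss–Markov theorem gives $\hat\tau_j=b_j'Y_j$ and $B_j=\|b_j\|^2$. Here $b_j$ is the shortest vector supported on $O_j$ that is orthogonal to the intercept and the covariates and satisfies
$$b'g=1,\qquad b'Y_t=\hat\tau_t\quad(t<j). \tag{A1}$$
This vector is $\mathcal F_{j-1}$-measurable. It satisfies the constraints for visit $j-1$, so $B_{j-1}\le B_j$. Keeping only the intercept and treatment constraints gives $B_j\ge n_{0j}^{-1}+n_{1j}^{-1}$. This proves (b).

By (1), $\hat\tau_t-\tau_t=\sum_{s\le t}\Gamma_{ts}\,b_j'E_s$ for every $t\le j$. Since $\Gamma$ is triangular and invertible, $e_s=b_j'E_s$ is the same for all regular $j\ge s$. The constraints on $Y_t$ in (A1) are therefore equivalent to $b'E_t=e_t$.

Put $\xi_j=b_j'E_j/\|b_j\|$ at regular visits, and $\xi_j=\epsilon_{1j}$ otherwise. Given $\mathcal F_{j-1}$, this variable is standard normal. At regular visits $e_j=\sqrt{B_j}\,\xi_j$, and (a) follows. ∎

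We record two consequences. First, for bounded $\mathcal F_{j-1}$-measurable variables $d_j$,
$$E\Big(\sum_jd_j\xi_j\Big)^2=\sum_jEd_j^2. \tag{A2}$$

Second, with $h$ affine, define
$$R_j=\min_h\sum_{i\in O_j}\{g_i-h(x_i,\epsilon_{i1},\dots,\epsilon_{i,j-1})\}^2,\qquad \lambda_j=\min_{\|\beta\|=1}\min_h\sum_{i\in O_j}\Big\{h(x_i,g_i)+\sum_{t<j}\beta_t\epsilon_{it}\Big\}^2,$$
with $\lambda_1=\infty$. Both are nonincreasing in $j$, and $G_j$ is nonsingular when both are positive.

On $O_j$, the vector $b_j$ is a linear combination of the intercept, the covariates, $g$ and $E_1,\dots,E_{j-1}$. Let $a$ and $\beta_t$ be the coefficients of $g$ and $E_t$. The constraints give $B_j=a+\sum_{t<j}\beta_te_t$. The definitions give $B_j\ge a^2R_j$ and $B_j\ge\lambda_j\|\beta\|^2$. By the Cauchy–Schwarz inequality,
$$\sqrt{B_j}\le R_j^{-1/2}+\Big(\lambda_j^{-1}\sum_{t<j}B_t\xi_t^2\Big)^{1/2}. \tag{A3}$$

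### Trimmed second moments

For a random variable $W$, let $M_\pi(W)$ be the minimum of $E(rW^2)$ over $0\le r\le1$ with $Er=\pi$. The minimizer keeps the smallest values of $W^2$, and
$$M_\pi(W)=\int_0^\infty\{\pi-\Pr(W^2\le s)\}_+\,ds. \tag{A4}$$
If $W$ is independent of $\epsilon$, then $W+\beta'\epsilon$ has density at most $1/(2\|\beta\|)$. Hence
$$M_\pi(W+\beta'\epsilon)\ge\int_0^\infty(\pi-\sqrt s/\|\beta\|)_+\,ds=\pi^3\|\beta\|^2/3. \tag{A5}$$

### Proof of Lemma 2

*Existence.* The function $s\mapsto M_\pi(1-sZ)$ is even and continuous, and it tends to infinity by (A5). It therefore has a minimum. Its value at $s=0$ is $\pi$, and taking $r=1\{Z>z_{1-\pi}\}$ shows that it is below $\pi$ for small $s>0$. So the minimum is attained at some $s=1/a>0$.

The optimal $r$ is the indicator of the interval $[l,u]$ that has midpoint $a$ and probability $\pi$. For this $r$, the value $s$ minimizes $E\{r(1-sZ)^2\}$, so $\int_l^uz(a-z)\phi(z)\,dz=0$. We have
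$$\int_l^uz\phi(z)\,dz=\phi(l)-\phi(u),\qquad\int_l^uz^2\phi(z)\,dz=\pi+l\phi(l)-u\phi(u).$$
Substitution gives (3). The minimum equals $E\{r(1-Z/a)\}=\pi-\{\phi(l)-\phi(u)\}/a$.

*Uniqueness and nesting.* Write $l=a-\rho$ and $u=a+\rho$, with $a>0$, and let $f(t)=\cosh(at)e^{-t^2/2}$. The error of the trapezoidal rule is
$$D=\rho\{\phi(l)+\phi(u)\}-\int_l^u\phi(z)\,dz=2\phi(a)\int_0^\rho tf'(t)\,dt.$$
The sign of $f'(t)$ is that of $a\tanh(at)-t$. If $a\le1$, it is negative, and $D$ has no zero with $\rho>0$. If $a>1$, it is first positive and then negative, and $\int_0^\infty tf'=-\int_0^\infty f<0$. Thus $D$ has exactly one positive zero $\rho(a)$, at which $\partial D/\partial\rho<0$. By the implicit function theorem, $\rho(a)$ is continuously differentiable.

Let $D_l$ and $D_u$ be the partial derivatives of $D$ in $l$ and $u$ at this zero. Then $D_u-D_l=\partial D/\partial\rho<0$. Let $d$ be $\phi$ minus its chord over $[l,u]$. Direct differentiation gives $D_u=\rho\,d'(u)$.

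We claim that $d'(u)>0$. The chord is decreasing because $l+u>0$, so $d\ge0$ on $[l,0]$ if $l<0$. The function $d$ is concave on $[0,1]$ and convex on $[1,\infty)$, and $d(l)=d(u)=0$. If $d'(u)\le0$, convexity gives $d\ge0$ on $[\max(l,1),u]$. Concavity then gives $d\ge0$ on the rest of $[l,u]$. This contradicts $\int_l^ud=0$, and the claim follows.

Hence $D_l>D_u>0$. Differentiating $D=0$ and $l+u=2a$ with respect to $a$ gives
$$u'=\frac{2D_l}{D_l-D_u}>0,\qquad l'=\frac{-2D_u}{D_l-D_u}<0.$$
The intervals are therefore strictly nested. Their probability is a continuous, strictly increasing function of $a$, and it takes every value in $(0,1)$ by the existence part. This gives uniqueness and continuity. As $\pi\to1$, both $\phi(l)$ and $\phi(u)$ tend to zero, so $\psi(\pi)\to1$. ∎

### Proof of Theorem 1

*Step 1: a population inequality.* We show that
$$\gamma_1M_{\pi_{1j}}(1-W)+\gamma_0M_{\pi_{0j}}(W)\ge1/w_j \tag{A6}$$
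for every $W$ in the general case, and for every normal $W$ in the normal case.

For $r_0,r_1\in[0,1]$, we have $r_k\ge(r_0+r_1-1)_+$. Also $\gamma_1(1-W)^2+\gamma_0W^2\ge\gamma_0\gamma_1$. Therefore
$$\gamma_1r_1(1-W)^2+\gamma_0r_0W^2\ge\gamma_0\gamma_1(r_0+r_1-1).$$
Taking expectations proves the general case.

If $W$ is normal with mean $m$, Lemma 2 gives $M_\pi(W)\ge m^2/\psi(\pi)$. Since $\{m^2+(1-m)^2\}/2\ge1/4$, the normal case follows.

*Step 2: all subsets at once.* For a class of sets of Vapnik–Chervonenkis dimension $v$, the expected largest difference between empirical and true probabilities is at most $C\sqrt{v/n}$ [17, Theorem 8.3.23]. By the bounded differences inequality, this difference exceeds its mean by more than $\sqrt{\nu/n}$ with probability at most $e^{-2\nu}$.

Apply this to the half-spaces in $z=(x,\epsilon)$, open or closed, intersected with $\{g=0\}$ or $\{g=1\}$. This class has dimension at most $C(p+q)$. A slab is a difference of two half-spaces. So, with probability at least $1-e^{-\nu}$,
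$$\#\{i:g_i=k,\ h(z_i)^2\le s\}\le n\gamma_k\big[\Pr\{h(z)^2\le s\}+C\eta\big]$$
for both $k$, all affine $h$ and all $s\ge0$.

Suppose also that (4) holds. A sum of squares is the integral over $s$ of the number of its terms that exceed $s$. By (A4),
$$\sum_{i\in O_j,\,g_i=k}h(z_i)^2\ge n\gamma_k\,M_{\pi_{kj}-C\eta}\{h(z)\}$$
for all $j$, $k$ and $h$. Choose $\eta_0$ so that $C\eta\le\kappa/4$. Apply (A6) with the lowered rates, and apply (A5). This gives
$$R_j\ge n/w_j(C\eta),\qquad\lambda_j\ge n\kappa^3/24. \tag{A7}$$
For small $\eta_0$ we also have $n_j\ge n\kappa/2\ge2(p+q)$. Hence every visit is regular.

*Step 3: the earlier estimation errors.* The vector $\xi=(\xi_1,\dots,\xi_p)'$ is standard normal. With probability at least $1-e^{-\nu}$, we have $\|\xi\|\le\sqrt p+\sqrt{2\nu}\le2\eta\sqrt n$. By Lemma 1(b), $\sum_{t<j}B_t\xi_t^2\le B_j\|\xi\|^2$. Then (A3) and (A7) give
$$\sqrt{B_j}\,(1-C\eta)\le\{w_j(C\eta)/n\}^{1/2},$$
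which is the assertion after adjusting the constants. ∎

### Proof of Lemma 3

All visits are regular almost surely. Fix $j$, and condition on $\mathcal F_0$. For $t\le j$, let $\bar b_t$ be the shortest vector supported on $S_j$ that satisfies the constraints defining $b_t$. Put $\bar B_t=\|\bar b_t\|^2$. Then $\bar B_t\ge B_t$ and $\bar B_1=V_j$.

Passing from $t$ to $t+1$ adds the constraint $b'E_t=b_t'E_t$. Therefore
$$\bar B_{t+1}=\bar B_t+\frac{\{(b_t-\bar b_t)'E_t\}^2}{\mathrm{RSS}_t},$$
where $\mathrm{RSS}_t$ is the residual sum of squares of $E_t$ on the visit-$t$ design within $S_j$.

The vector $b_t$ is the projection of $\bar b_t$ onto the design space in $O_t$, so $\|b_t-\bar b_t\|^2=\bar B_t-B_t$. The restriction of $b_t-\bar b_t$ to $S_j$ lies in the design space in $S_j$. Given $\mathcal F_{t-1}$, the numerator above is thus independent of $\mathrm{RSS}_t\sim\chi^2_{N_j-q-t+1}$. It follows that
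$$E(\bar B_{t+1}\mid\mathcal F_{t-1})=\bar B_t+\frac{\bar B_t-B_t}{N_j-q-t-1}\le\bar B_t\,\frac{N_j-q-t}{N_j-q-t-1}.$$
The product over $t<j$ telescopes, giving $EB_j\le V_j(N_j-q-1)/(N_j-q-j)$. The sum in Lemma 1(a) therefore has square-integrable martingale increments. Its mean is zero and its variance is $\sum_jc_j^2EB_j$. ∎

### Proof of Theorem 2(a)

We first construct covariates, a mechanism that depends only on $(x,g)$, and affine functions $h_j(x)$ such that
$$E[1_{O_j}(g-h_j)^2]=1/w_j,\qquad E(g-h_j)^4\le C. \tag{A8}$$

In the general case, let $W$ be uniform on $(0,1)$, and put
$$h_j=\begin{cases}1,&W\le1-\pi_{0j},\\ \gamma_1,&1-\pi_{0j}<W\le\pi_{1j},\\0,&W>\pi_{1j}.\end{cases}$$
Take the $r^*$ distinct nonconstant $h_j$ as covariates. Retain an active subject at visit $j$ if $h_j\ne0$, and a placebo subject if $h_j\ne1$. The retained sets are nested and have the planned rates. Among retained subjects, $g-h_j$ vanishes unless $h_j=\gamma_1$. This gives (A8).

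In the normal case, take one covariate $x\sim N(0,1)$. Retain a subject at visit $j$ if $(2g-1)x\in J_{\pi_j}$, and put $h_j=1/2+x/(2a_{\pi_j})$. By Lemma 2, the retained sets are nested and (A8) holds. In both cases, any further covariates are independent noise.

Fix $0<\omega<1$. Choose $\Sigma\in\mathcal S$ with $V_\Sigma=\sum_jc_j^2w_j\ge(1-\omega)V$, and let $n=\lfloor(1-\omega)KV_\Sigma/\delta^2\rfloor$. Under the null hypothesis, let $y_i=\Gamma\epsilon_i$. Under the alternative, add $\Delta_j\{g_i-h_j(x_i)\}$ to $\epsilon_{ij}$, where $\Delta_j=\delta c_jw_j/V_\Sigma$. The alternative has the form (1), with $\tau_p=\sum_jc_j\Delta_j=\delta$.

Given all $(x_i,g_i)$, the log likelihood ratio of the observed data is $N(-S/2,S)$ under the null hypothesis and $N(S/2,S)$ under the alternative. Here
$$S=\sum_j\Delta_j^2\sum_{i\in O_j}\{g_i-h_j(x_i)\}^2 .$$
By (A8), $ES=n\delta^2/V_\Sigma\to(1-\omega)K$. Since the $w_j$ are bounded, $\sum_j\Delta_j^2=O(1/n)$. By Minkowski's inequality and (A8), $\mathrm{var}(S)\le Cn(\sum_j\Delta_j^2)^2\to0$.

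The Neyman–Pearson lemma now shows that the best attainable power tends to $\Phi\{\sqrt{(1-\omega)K}-z_{1-\alpha/2}\}<P$. A smaller sample cannot do better. Thus $n^*\ge(1-\omega)^2n_a$ eventually, and $\omega$ is arbitrary. ∎

### Proof of Theorem 2(b)

*Step 1: a good event.* Take $\nu\to\infty$ with $\nu=o(n)$, so that $\eta\to0$. By Hoeffding's inequality, (4) fails with probability at most $\sum_kp\exp\{-2\gamma_k^2(p+\nu)\}\to0$. The factor $w_j$ is a bounded, uniformly continuous function of the rates on the relevant range, and $w_j\ge4$. By Theorem 1, there is a sequence $\eta'\to0$ such that, with probability tending to one uniformly, (A7) holds and
$$nB_j\le(1+\eta')w_j\quad\text{for all }j.$$

*Step 2: consistency of $\hat c$.* Run the regressions of Section 2.1 with $\epsilon$ in place of $y$. Let $F$ be the strictly lower triangular matrix of slopes on the earlier visits, and let $D$ be the diagonal matrix of residual standard deviations. The two sets of responses differ by a triangular transformation and by columns of the design. Hence
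$$\hat\Gamma=\Gamma(I-F)^{-1}D.$$

Given $\mathcal F_{j-1}$, row $j$ of $F$ is centered normal with covariance at most $\lambda_j^{-1}I$. Set this row to zero if visit $j$ is not regular or if $\lambda_j<n\kappa^3/24$. This changes nothing on the good event.

For unit vectors $u$ and $v$, the sum $u'Fv$ then has conditionally centered normal increments with variances at most $Cu_j^2/n$. So $\Pr(|u'Fv|>s)\le2e^{-ns^2/C}$. The operator norm $\|F\|$ is at most twice the maximum of $|u'Fv|$ over a $1/4$-net of the sphere with at most $9^p$ points. A union bound gives $\|F\|=O_p(\sqrt{p/n})$.

Given $\mathcal F_{j-1}$, each $D_{jj}^2$ is a chi-squared variable divided by its degrees of freedom. On the good event these are at least $n\kappa/4$. A union bound over $j\le p$ gives $\|D-I\|\to0$ in probability. Therefore, uniformly,
$$\|\hat c-c\|=o_p(\|c\|). \tag{A9}$$
In particular, $n\tilde s^2/V_\Sigma\to1$ in probability.

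*Step 3: normality.* Let $\tilde B_j=\min(nB_j,w_j)$, $Q=\sum_jc_j\tilde B_j^{1/2}\xi_j$ and $W=\sum_jc_j^2\tilde B_j\le V_\Sigma$. Conditioning successively on $\mathcal F_{p-1},\dots,\mathcal F_0$ gives $E\exp(\mathrm isQ+s^2W/2)=1$ for real $s$. Hence
$$E\exp\big[\mathrm is\{Q+\zeta(V_\Sigma-W)^{1/2}\}\big]=E\exp\{\mathrm isQ-s^2(V_\Sigma-W)/2\}=e^{-s^2V_\Sigma/2}.$$
So $Q+\zeta(V_\Sigma-W)^{1/2}$ is exactly $N(0,V_\Sigma)$.

On the good event, $\sqrt n(\hat\tau_p-\tau_p)-Q=\sum_jc_jd_j\xi_j$, where
$$d_j=\big\{(nB_j)^{1/2}-\tilde B_j^{1/2}\big\}\,1\{nB_j\le(1+\eta')w_j\}.$$
Since $0\le d_j\le\eta'\sqrt{w_j}$, this difference is $o_p(\|c\|)$ by (A2). By (A9), the coefficient of $\zeta$ in $\sqrt n\,\tilde\tau_p$ differs from $(V_\Sigma-W)^{1/2}$ by $o_p(\|c\|)$. The uniform normal limit follows.

Finally, fix $\omega>0$, let $n=\lceil(1+\omega)n_a\rceil$, and reject when $\tilde\tau_p/\tilde s>z_{1-\alpha/2}+\omega'$. Here $\omega'>0$ is chosen smaller than $(\sqrt{1+\omega}-1)\sqrt K$. The limiting size is below $\alpha/2$, and the limiting power is above $P$, uniformly. Thus $n^*\le n$ eventually. ∎

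### Proof of Theorem 2(c)

Take a binary covariate with $\Pr(x=1)=\pi_{1p}$. Retain everyone until the last visit, and at that visit retain exactly the subjects with $g=x$. The final rates are $\pi_{1p}$ and $1-\pi_{1p}\ge\pi_{0p}$. Adding $\delta(g-x)$ to the final outcome raises $\tau_p$ by $\delta$ and leaves the observed data unchanged. ∎

### Proof of Theorem 3

The inequality $v_j\le w_j$ follows from (A6), with $r_k$ the conditional probability of retention in arm $k$. Taking $h=\gamma_1$ shows that $v_j\ge4$.

Let $H_j$ be $1/n$ times the cross-product matrix of $(1,x_i,g_i,\epsilon_{i1},\dots,\epsilon_{i,j-1})$ over $O_j$. We show that $\sup_j\Pr(\|H_j-EH_j\|>s)\to0$ for each $s>0$, by treating three blocks.

- The $(1,x,g)$ block has fixed dimension, and its i.i.d. summands are dominated by the integrable variable $2+\|x\|^2$. The weak law of large numbers therefore holds uniformly.
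- The off-diagonal block has mean squared error at most $Cp/n$ in Frobenius norm.
- The $\epsilon$ block has error $O_p(\sqrt{p/n})$ in operator norm. This follows from Bernstein's inequality on a $1/4$-net, because $1_{O_j}(\beta'\epsilon)^2\le(\beta'\epsilon)^2$ is uniformly subexponential for unit vectors $\beta$.

The smallest eigenvalue of $EH_j$ is bounded away from zero. To see this, evaluate its quadratic form at coefficients $\theta$ on $(1,x,g)$ and $\beta$ on $\epsilon$. The value is at least $\kappa^3\|\beta\|^2/3$ by (A5). Its square root is at least $\|\theta\|/C-\|\beta\|$ by assumption. The two bounds together give the claim.

By the proof of Lemma 1, $nB_j$ is the quadratic form of $H_j^{-1}$ at $(0,0',1,e_1,\dots,e_{j-1})'$. Moreover, $\sum_te_t^2\le B_p\|\xi\|^2=O_p(p/n)$. The treatment entry of $(EH_j)^{-1}$ is $v_j$. Therefore $\sup_j\Pr(|nB_j-v_j|>s)\to0$.

Put $d_j=\{(nB_j)^{1/2}-v_j^{1/2}\}\,1\{nB_j\le2w_j\}$. These variables are bounded, so $\sup_jEd_j^2\to0$. All the indicators equal one on the good event of the previous proof. By (A2) and Markov's inequality,
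$$\sqrt n(\hat\tau_p-\tau_p)=\sum_jc_j\sqrt{v_j}\,\xi_j+o_p(\|c\|),\qquad\sum_jc_j^2\,|nB_j-v_j|=o_p(\|c\|^2).$$
The leading sum is exactly $N(0,\sum_jc_j^2v_j)$. Together with (A9), this proves the theorem. ∎

### Proof of Corollary 1

The eigenvalue condition of Theorem 3 holds, because the covariates have a density and both arms are retained with positive probability.

By Section 2.3 of [3], the KR variance is $\sum_j\hat c_j^2V_{x_j}\{1+o_p(1)\}$. Here $V_{x_j}$ is the treatment entry of the inverse cross-product matrix of $(1,x_i,g_i)$ over $O_j$. The KR degrees of freedom are of order $n$. We have $nV_{x_j}\to v_j^x$ in probability, where $v_j^x$ is defined like $v_j$ but with $h$ depending on $x$ only. Taking $h=1/2$ shows that $v_j^x\ge4/\pi_j$.

By Theorem 3, the limiting type I error is
$$2\Phi\Big(-z_{1-\alpha/2}\Big\{\sum_jc_j^2v_j^x\Big/\sum_jc_j^2v_j\Big\}^{1/2}\Big),$$
and $v_j\le4\psi(\pi_j)$. This gives the upper bound.

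Under the stated mechanism, retention is independent of $(x,g)$, so $v_j^x=4/\pi_j$. Taking $h=1/2+\epsilon_1/(2a_{\pi_j})$ and using Lemma 2 gives $v_j\ge4\psi(\pi_j)$. The bound is therefore attained. ∎

### Proof of Theorem 4

*Part (a).* With probability tending to one, $n_p\ge(1-\omega/2)n\bar\pi$. Step 2 of the proof of Theorem 1, applied with $z=x$ alone and $\nu=\sqrt n$, shows that with probability tending to one
$$\min_h\sum_{i\in O_p}\{g_i-h(x_i)\}^2\ge c_0n$$
for a constant $c_0>0$. Let $E$ be the matrix with columns $E_1,\dots,E_{p-1}$. Since $p\le n$, we have $\|E\|\le3\sqrt n$ with probability tending to one. If $p=1$, we can pass directly to the conclusion, so let $p\ge2$.

Condition on all $(x_i,g_i)$. Consider a fixed set $O$ of at least $(1-\omega/2)n\bar\pi$ subjects. Let $\Pi_O$ restrict a vector to $O$ and take its residual on $(1,x,g)$. For large $n$, its rank is at least $m=\lceil(1-2\omega/3)n\bar\pi\rceil$. For a unit vector $\beta$ and $0<s<1$,
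$$\Pr(\|\Pi_OE\beta\|\le2s\sqrt n)\le\Pr(\chi_m^2\le4s^2n)\le(4es^2n/m)^{m/2}\le(Cs)^m .$$

Take a union bound over the at most $2^n$ sets $O$ and over an $(s/3)$-net of the sphere with at most $(7/s)^p$ points. The total is at most $(14C)^ns^{m-p}$. Since $m-p\ge\omega n\bar\pi/3$, it tends to zero for a small fixed $s$. Using $\|E\|\le3\sqrt n$ to pass from the net to the sphere, we obtain $\lambda_p\ge s^2n$ with probability tending to one.

Now consider any affine fit of $g$ on $(x,\epsilon_1,\dots,\epsilon_{p-1})$ within $O_p$, with slope vector $\beta$ on $\epsilon$. Its residual norm is at least $s\sqrt n\,\|\beta\|$. It is also at least $\sqrt{c_0n}-3\sqrt n\,\|\beta\|$. Hence $R_p\ge c_0n/(1+3/s)^2$.

Thus all visits are regular, and $\min(R_j,\lambda_j)\ge c_1n$ for all $j$ and a constant $c_1>0$. Put $L_j=1+\sum_{t\le j}B_t\xi_t^2$. By (A3), $B_j\le2L_{j-1}/(c_1n)$, and so $L_j\le L_{j-1}\{1+2\xi_j^2/(c_1n)\}$. With probability tending to one, $\|\xi\|^2\le2n$, and then
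$$nB_j\le C_\omega=(2/c_1)\,e^{4/c_1}\quad\text{for all }j.$$

Apply (A2) with $d_j=c_j(nB_j)^{1/2}1\{nB_j\le C_\omega\}$. Chebyshev's inequality gives, uniformly and for all $b>0$,
$$\Pr(|\hat\tau_p-\tau_p|>b)\le\frac{C_\omega\sigma^2}{nb^2}+o(1), \tag{A10}$$
where the $o(1)$ term does not depend on $b$.

*Part (b).* We may take $\sigma=1$ and, by symmetry of the arms, $\pi_{(1)}<1$. Let $\Delta_1=\sqrt2\,\delta$ and
$$f(u)=\min\{\phi(u),\phi(u-\Delta_1)\},\qquad\rho=\int f=2\Phi(-\Delta_1/2).$$
Choose $\delta_0$ so that, for all $\delta\le\delta_0$, we have $\rho\ge\pi_{(1)}$ and $\rho(1+\omega)\ge1+\omega/2$.

For $\Delta\in\{0,\Delta_1\}$ and $\vartheta\in\mathbb R^{p-2}$, let $u_i=\Delta g_i+\epsilon_{i,p-1}$ and
$$y_{ij}=\epsilon_{ij}\ \ (j\le p-2),\qquad y_{i,p-1}=u_i+\sum_{j\le p-2}\vartheta_jy_{ij},\qquad y_{ip}=\frac{u_i+\epsilon_{ip}}{\sqrt2}.$$
This is a model (1) with $A=0$, $\Sigma_{pp}=1$ and $\tau_p\in\{0,\delta\}$.

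Before the first visit, retain subjects at random, with probability $\pi_{(0)}$ in the placebo arm and $\pi_{(1)}/\rho$ in the active arm. No one else leaves until the last visit. At that visit, retain a remaining active subject with probability $f(u_i)/\phi(u_i-\Delta)$. For each $(\Delta,\vartheta)$, the variable $u_i$ is a function of the subject's observed history. The mechanism is therefore individual MAR, and it has the required rates.

Among the active subjects who reach the last decision, the retained values of $u_i$ have subdensity $f$ under both values of $\Delta$. So the law of all observed data other than visit $p-1$ depends on neither $\Delta$ nor $\vartheta$.

Now draw $\vartheta\sim N(0,b^2I)$. Let $N=n_1$, and let $Y$ be the $N\times(p-2)$ matrix of outcomes at the first $p-2$ visits. Given the other observed data and the vector $u$, the outcomes at visit $p-1$ have the law $N(u,b^2YY')$. If $N\le p-2$, then $YY'$ is almost surely nonsingular. The total variation distance from this law to $N(0,b^2YY')$ then tends to zero as $b\to\infty$.

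By dominated convergence, the mixtures over $\vartheta$ for the two values of $\Delta$ are each within $\Pr(N>p-2)+o(1)$ of one common law as $b\to\infty$. The guaranteed power of any test therefore exceeds its size by at most $2\Pr(N>p-2)$. Finally, $N$ is binomial with mean at most $n\bar\pi/\rho\le p/(1+\omega/2)$. This probability tends to zero.

*Part (c).* Theorem 2(a) gives $n^*\ge\{1-o(1)\}n_a$ for any $p$. Along sequences with $p\to\infty$, part (b) gives $n^*\ge\{1-o(1)\}n_b$. Along sequences with bounded $p$, we have $n_b/n_a\to0$. This proves the lower bound.

For the upper bound, reject when $\hat\tau_p>\delta/2$. By (A10), this test meets both requirements eventually if
$$n\ge\max\{n_b/(1-\omega),\ C'_\omega n_a\}$$
for a suitable constant $C'_\omega$. Taking $\omega=1/2$ gives $n^*\le C(n_a+n_b)$. If $n_a/n_b\to0$, letting $\omega\downarrow0$ gives $n^*/n_b\to1$. If $n_b/n_a\to0$, Theorem 2(b) gives $n^*/n_a\to1$. ∎
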